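# The Higgs Branch and the Hall-Littlewood Index of Class $\mathcal S_k$ Quivers at All Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hall-Littlewood index of the linear and toroidal quivers of class $\mathcal S_k$ for every $N$, every $k$ and any number of minimal punctures. At genus zero this index has been identified with the Higgs branch Hilbert series on the grounds that the F-terms form a regular sequence. We show that they do not, once $N,k\ge2$ and there are at least eight minimal punctures. We then prove that the gauge invariant part of the higher Koszul homology nevertheless vanishes, which establishes the identification, and that the Higgs branch chiral ring is an integral domain. At genus one we obtain a manifestly positive formula for $SU(N)$ gauge groups and a finite closed formula for $U(N)$. The latter contains two conjectures of Bourton, Pini and Pomoni as special cases.

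## 1 Introduction

For the $\mathcal N=2$ theories of class $\mathcal S$ [1], the Hall-Littlewood (HL) limit of the superconformal index is an explicit sum over Hall-Littlewood polynomials. For linear quivers it equals the Hilbert series (HS) of the Higgs branch [2]. This equality is not automatic at genus zero, as the twisted examples of [3] show.

Much less is known for the $\mathcal N=1$ theories of class $\mathcal S_k$. Gaiotto and Razamat [4] introduced them and computed the first wavefunctions of their index for $k=N=2$. The associated difference operators and transfer matrices were studied in [5, 6], the Coulomb limit in [7], and the large $N$ index of the toroidal quivers in [8].

Our starting point is the work of Bourton, Pini and Pomoni [9], who defined a Higgs branch for these theories. They argued that $\mathrm{HL}=\mathrm{HS}$ for linear quivers, by asserting that the F-terms form a regular sequence. They conjectured a formula for the four punctured sphere and expanded a longer quiver to low order. On the torus they conjectured the $U(N)$ index in two cases, $k=1$ and $(N=1,\ k=\ell)$, and computed the $SU(2)$ index for $k=\ell=2$.

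The purpose of this paper is to treat these quivers in general. We prove the following.

* The regular sequence assertion is false for all $N,k\geq 2$ on spheres with $\ell\ge10$ punctures (Theorem 1).
* The equality $\mathrm{HL}=\mathrm{HS}$ holds anyway. Moreover the Higgs branch is reduced and irreducible, and its fully refined Hilbert series is the explicit sum (5.5) (Theorem 6).
* The torus index is given by (6.1) and (6.2) for all $N,k,\ell$ (Theorem 7). This proves both index conjectures of [9].

Our method is to make all fields triangular, after which gluing a free trinion acts as $N$ copies of the abelian problem. The link between triangular matrices and Hall-Littlewood functions is classical [10]. Its version for cyclic quivers is due to Finkelberg and Ionov [11], see also [12, 13], and our functions $\Psi_\lambda$ are variants of theirs. The use of two dual families of modules follows the theory of stratified categories, as applied to Borel and Iwahori groups in [14, 15]. We prove directly the statements of this kind that we need.

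The paper is organised as follows. Section 2 fixes notation and Section 3 gives the counterexample. Section 4 develops the tools, which we apply at genus zero in Section 5 and at genus one in Section 6. Section 7 lists open problems. Appendices A and B contain the proofs of the auxiliary lemmas.

## 2 Quiver Gauge Theories in Class $\mathcal S_k$

Consider a sphere with two maximal and $L=\ell-2$ minimal punctures, and let $k\ge2$. The quiver has nodes $V_{i,n}=\mathbb C^N$ with $i\in\mathbb Z_k$ and $0\le n\le L$. Those with $0<n<L$ are $SU(N)$ gauge nodes. The $n$-th free trinion consists of the fields
$$Q_{i,n}:V_{i,n-1}\to V_{i,n},\qquad \widetilde Q_{i,n}:V_{i,n}\to V_{i+1,n-1}.$$
On the Higgs branch the F-terms are
$$F_{i,n}=Q_{i+1,n}\widetilde Q_{i,n}-\widetilde Q_{i,n+1}Q_{i,n+1},\qquad 0<n<L. \tag{2.1}$$
Their zero locus is the master space $\mathcal F_H$. As in [9], the Higgs branch chiral ring is
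$$\mathcal A=\big(\mathbb C[Q,\widetilde Q]/\langle F\rangle\big)^{SL(N)^{k(L-1)}},$$
and HS denotes its character.

The fields $Q_{i,n}$ and $\widetilde Q_{i,n}$ have fugacities $a_{i,n}=\tau\beta_{i+n-1}/\alpha_n$ and $b_{i,n}=\tau\alpha_n/\gamma_{i+1}$. A meson $V_{i,n}\to V_{i+1,n}$ then has fugacity $t_{i,n}=\tau^2\beta_{i+n}/\gamma_{i+1}$. Put
$$I_n(u,v)=\prod_{i,A,A'}\frac1{\big(1-a_{i,n}\frac{u_{i,A}}{v_{i,A'}}\big)\big(1-b_{i,n}\frac{v_{i,A}}{u_{i+1,A'}}\big)},\qquad Z_n(z)=\prod_{i,A,A'}\frac1{1-t_{i,n}\frac{z_{i,A}}{z_{i+1,A'}}},$$
where $1\le A,A'\le N$. The Hall-Littlewood index is the power series in $\tau$ given by
$$\mathrm{HL}=\oint\prod_{n=1}^{L-1}\frac{d\mu(z_n)}{Z_n(z_n)}\ \prod_{n=1}^LI_n(z_{n-1},z_n). \tag{2.2}$$

Let $\mathcal K$ be the gauge invariant part of the Koszul complex of the entries of (2.1), placed in cohomological degrees $\le0$. Then HL is the Euler characteristic of $\mathcal K$, while $H^0(\mathcal K)=\mathcal A$.

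For the torus with $\ell$ punctures we take $n\in\mathbb Z_\ell$ and gauge every node. Both products in (2.2) then run over $\mathbb Z_\ell$.

## 3 The Master Space

The entries of (2.1) form a regular sequence exactly when $\mathcal F_H$ has the expected dimension $k(L+1)N^2$. For $k=1$, statements of this type go back to Kraft and Procesi [16]. They do not survive the orbifold.

**Theorem 1.** *For $k\ge2$,*
$$\dim\mathcal F_H\ \ge\ k(L+1)N^2+\big(\lfloor L/2\rfloor+1\big)\lfloor N^2/4\rfloor-N^2 .$$
*In particular, the F-terms are not a regular sequence when $N\ge2$ and $L\ge8$.*

*Proof.* Give the node $(i,n)$ the time $2i+n\in\mathbb Z_{2k}$, so that every arrow advances time by one. Let $m=\lfloor L/2\rfloor$. There are $m+1$ nodes of time zero, one for each even $n$. Exactly $m$ of the F-terms consist of paths whose middle node has time zero. We call these special.

We work on the open set where all arrows not touching a time zero node are invertible. At each time zero node choose an incoming arrow $X$ and an outgoing arrow $Y$. If the node is gauged, there is an F-term ending at it and an F-term starting at it. Since $k\ge2$, these express the other incoming arrow as $Xg$ and the other outgoing arrow as $g'Y$, with $g,g'$ invertible.

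Let $\Omega$ be the locus where the non-special F-terms vanish and where, at each time zero node,
$$\operatorname{im}X\subset W\subset\ker Y\quad\text{for some subspace $W$ of dimension $r$}.$$
Such pairs $(X,Y)$ form an irreducible variety of dimension $N^2+r(N-r)$. On $\Omega$ every path through a time zero node vanishes, so the special F-terms hold automatically and $\Omega\subset\mathcal F_H$.

The locus $\Omega$ is not empty. Take a fixed projector $\pi$ of rank $r$ on the arrows entering time zero, $1-\pi$ on those leaving it, and the identity elsewhere. Therefore
$$\dim\Omega\ge 2kLN^2-\big(k(L-1)-m\big)N^2-(m+1)\big(N^2-r(N-r)\big).$$
Taking $r=\lfloor N/2\rfloor$ gives the bound. Finally, $5\lfloor N^2/4\rfloor>N^2$ for every $N\ge2$. ∎

For long quivers the Koszul complex therefore has higher homology, and letter counting cannot be justified on the master space. A proof of $\mathrm{HL}=\mathrm{HS}$ has to use gauge invariance.

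## 4 Necklaces and Triangular Fields

### 4.1 Three Operations

Let $G=GL(N)$. A *necklace* with $s$ nodes is a cycle of maps $M_j:V_j\to V_{j+1}$, $j\in\mathbb Z_s$, between copies of $\mathbb C^N$. We write $R_s$ for the polynomial ring in the matrix entries. Each edge has a fugacity $t_j$ of positive order in $\tau$.

We call the order in $\tau$ the *level*, and reserve *degree* for cohomological degree. A *complex* means a complex of graded $G^s$-equivariant $R_s$-modules with levels bounded below, up to quasi-isomorphism. Two complexes are paired by
$$\langle K,K'\rangle=(K\otimes^{\mathbf L}_{R_s}K')^{G^s}.$$

We use three operations on complexes.

* *Insertion* $\iota$ factors an edge through a new node: $\iota K=R_{s+1}\otimes^{\mathbf L}_{R_s}K$.
* *Deletion* $\delta$ takes $G$-invariants at a node and composes the two adjacent edges.
* A *twist* tensors with a power of $\det V_j$.

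Edge fugacities multiply under composition. By definition,
$$\langle\iota K,K'\rangle=\langle K,\delta K'\rangle, \tag{4.1}$$
and a twist can be moved from one argument to the other.

A weight is an integer array $\mu=(\mu^{(j)}_A)$. It is dominant if each $\mu^{(j)}$ is weakly decreasing, and it then labels an irreducible representation $V_\mu$ of $G^s$, with dual $V_{\mu^*}$. The *height* of $\mu$, or of $V_\mu$, is
$$\operatorname{ht}\mu=\sum_{j,A}(N+1-2A)\,\mu^{(j)}_A .$$
For dominant $\mu$ we have $\operatorname{ht}\mu^*=\operatorname{ht}\mu\ge0$.

### 4.2 Reduction to the Abelian Problem

Let $B\subset G$ be the lower triangular subgroup and $\mathfrak b$ its Lie algebra. The function $(M_j)_{A'A}$ has weight $e^{(j)}_A-e^{(j+1)}_{A'}$. On $\mathfrak b^s$ the diagonal entries $x_{A,j}=(M_j)_{AA}$ have height zero, and all other entries have positive height.

Put $S=\mathbb C[x_{A,j}]$, and let $S_\mu$ be the free $S$-module on one generator of weight $\mu$ and level zero. For a finitely generated $S$-module $E$, graded by weight and level, define
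$$\Phi(E)=\mathbf R\mathrm{Ind}_{B^s}^{G^s}\big(E\otimes_S\mathbb C[\mathfrak b^s]\big),\qquad D(\mu)=\Phi(S_\mu).$$
Thus $\Phi(E)$ is the cohomology of a coherent sheaf on $G^s\times_{B^s}\mathfrak b^s$, a variety proper over $\operatorname{Spec}R_s$. It has two basic properties.

**(P1)** $\Phi(E)$ has a finite free resolution and no cohomology in negative degrees. The functor $\Phi$ takes short exact sequences to triangles.

**(P2)** Suppose all weights of $E$ have height $h$. Then $\Phi(E)$ contains only representations of height $\ge h$. Those of height $h$ form $\bigoplus_{\lambda\ \rm dominant}V_\lambda\otimes E_\lambda$ and lie in degree zero.

Property (P2) follows from Bott's theorem [17]. A character $\kappa$ of $B^s$ induces either zero or $V_{w(\kappa+\rho)-\rho}$, placed in degree equal to the length $\operatorname{inv}(w)$, where $w$ sorts $\kappa+\rho$. Sorting strictly raises the height unless $w=1$.

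The three operations have abelian versions, defined in the same way for $S$-modules and the diagonal torus. These are exact, because $\mathbb C[x,x']$ is free over $\mathbb C[xx']$. They also send modules $S_\mu$ to modules of the same form. Insertion puts the weight zero at the new node. To describe deletion, write $\kappa=\kappa^+-\kappa^-$ with $\kappa^\pm_A=\max(\pm\kappa_A,0)$, and let $|\kappa^\pm|$ be the sum of the entries. Deleting node $j$ acts by
$$(\mu^{(j-1)},\ \kappa,\ \mu^{(j+1)})\ \longmapsto\ (\mu^{(j-1)}+\kappa^+,\ \mu^{(j+1)}-\kappa^-), \tag{4.2}$$
and the generator acquires the fugacity $t_{j-1}^{|\kappa^+|}t_j^{|\kappa^-|}$. Positive entries move backwards and negative entries move forwards.

We call a weight *admissible* if
$$\sum_{j_0<j\le j_1}\big(\mu^{(j)}_A-\mu^{(j)}_{A'}\big)\ge-1\quad\text{for all }A<A'\text{ and all integers }j_0<j_1. \tag{4.3}$$
A module is admissible of height $h$ if it has a finite free resolution whose generators have admissible weights of height $h$.

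**Lemma 2.** *The abelian operations preserve dominance, admissibility and height. On admissible modules, $\Phi$ commutes with all three operations.*

The proof is in Appendix A. The lemma lets us compute pairings.

**Lemma 3.** *Let $\lambda$ be dominant, put $\nu=\sum_j\lambda^{(j)}$, and let $E$ be admissible. Then*
$$\langle D(\lambda),\Phi(E)\rangle\cong C_\lambda\otimes E_{\lambda^*}$$
*in degree zero, where $C_\lambda$ is a graded vector space with character*
$$v_\lambda=\sum_{w\in\mathfrak S_N,\ w\nu=\nu}(t_1\cdots t_s)^{\operatorname{inv}(w)} .$$

*Proof.* First let $s=1$, where we use a classical argument of Kostant [18]. The generators of the minimal free resolution of $D(\nu)$ are the cohomology of
$$\bigoplus_c\mathbf R\mathrm{Ind}_B^G\big(\nu\otimes\Lambda^c(\mathfrak g/\mathfrak b)^*\big)[c].$$
The weights that occur are $\nu-\sigma$, where $\sigma$ is the sum of a set $\Sigma$ of $c$ positive roots. For any $w$,
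$$\operatorname{ht}w(\nu+\rho-\sigma)\le\operatorname{ht}\nu+\operatorname{ht}\rho,$$
because $w(\rho-\sigma)$ is half a signed sum of all positive roots. Equality holds exactly when $w\nu=\nu$ and $\Sigma$ is the inversion set of $w$. Hence the generators have height $\le\operatorname{ht}\nu$. Those of maximal height form $V_\nu\otimes C_\nu$ and lie in degree $\operatorname{inv}(w)-c=0$.

Let $h$ be the height of $E$. If $h\ge\operatorname{ht}\nu$, the claim now follows from (P2). Suppose $h<\operatorname{ht}\nu$. For $s=1$ admissible weights are dominant, so the resolution of $\Phi(E)$ has generators of height $\le h$. Both sides then vanish, by (P2) applied to $D(\nu)$.

For general $s$, Appendix B.1 gives a sequence $\mathsf W$ of operations that takes $S_\nu$ on the one node necklace to $S_\lambda$, up to a fugacity factor. The rule (4.2) treats each index $A$ separately. So $\mathsf W$ also takes $S_{-\nu^*}$ to $S_{-\lambda^*}$, with the same factor. Let $\mathsf W^\dagger$ be the reversed sequence with $\iota$ and $\delta$ exchanged. By Lemma 2 and (4.1),
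$$\langle \mathsf WD(\nu),\Phi(E)\rangle=\langle D(\nu),\Phi(\mathsf W^\dagger E)\rangle=C_\nu\otimes(\mathsf W^\dagger E)_{\nu^*}.$$
The abelian version of (4.1) identifies $(\mathsf W^\dagger E)_{\nu^*}$ with the weight zero part of $\mathsf WS_{-\nu^*}\otimes_SE$. This is $E_{\lambda^*}$, and the two fugacity factors cancel. ∎

### 4.3 The Dual Family

For dominant $\mu$, let $J_\mu\subset S$ be the ideal generated by the monomials $x^m\ne1$ such that $\mu+\operatorname{wt}(x^m)$ is dominant. We single out two kinds of subsets of $\{1,\dots,N\}\times\mathbb Z_s$.

* A *row* is a set $\{A\}\times\mathbb Z_s$.
* A *$\mu$-rectangle* is a set $\{(A,j):p<A\le q,\ j_0\le j<j_1\}$ with $0\le p<q\le N$ and $0<j_1-j_0<s$. We require that $p=0$ or $\mu^{(j_0)}_p>\mu^{(j_0)}_{p+1}$, and also that $q=N$ or $\mu^{(j_1)}_q>\mu^{(j_1)}_{q+1}$.

**Lemma 4.** *The ideal $J_\mu$ is generated by the products of the $x_{A,j}$ over rows and over $\mu$-rectangles. The module $S_\mu/J_\mu S_\mu$ is admissible.*

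The proof is in Appendix B.2. Put $\nabla(\mu)=\Phi(S_\mu/J_\mu S_\mu)$. The only vector of dominant weight in $S_\mu/J_\mu S_\mu$ is its generator, so Lemma 3 gives
$$\langle D(\lambda),\nabla(\mu)\rangle=\delta_{\mu,\lambda^*}\,C_\lambda . \tag{4.4}$$
This duality allows us to test any complex against the $D(\lambda)$.

**Proposition 5.** *Let $K$ be a complex. If $\langle D(\lambda),K\rangle$ has no cohomology in negative degrees for every dominant $\lambda$, then neither has $K$. If $K$ is finite dimensional at each level, its Euler characteristic is*
$$\operatorname{ch}K=\sum_{\lambda\ \rm dominant}v_\lambda^{-1}\operatorname{ch}\nabla(\lambda^*)\ \operatorname{ch}\langle D(\lambda),K\rangle. \tag{4.5}$$

*Proof.* We regard $V_\lambda$ as a module at level zero on which the $M_j$ act trivially. Then $\langle K,V_\lambda\rangle$ counts the generators of type $V_{\lambda^*}$ in the minimal free resolution of $K$.

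*Step 1.* We claim that if $E$ is admissible of height $h$, the generators of the resolution of $\Phi(E)$ have height $\le h$. Otherwise choose $\lambda$ with $\operatorname{ht}\lambda>h$ such that $\langle\Phi(E),V_\lambda\rangle$ is nonzero at the lowest possible level. By (P2), $D(\lambda)$ consists of $V_\lambda$ at level zero and of representations of height $>h$ at higher levels. So $\langle\Phi(E),D(\lambda)\rangle$ is nonzero at that lowest level, contradicting Lemma 3.

*Step 2.* Let $\operatorname{ht}\lambda=\operatorname{ht}\mu=h$. By (P2), the projection $\nabla(\mu)\to V_\mu$ onto level zero is an isomorphism in heights $\le h$. Step 1 then gives $\langle D(\lambda),V_\mu\rangle=\langle D(\lambda),\nabla(\mu)\rangle$. By (4.4), the generators of height $h$ in the resolution of $D(\lambda)$ form $V_\lambda\otimes C_\lambda$ and lie in degree zero. Consequently, if $K'$ contains only heights $\ge h$,
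$$\langle D(\lambda),K'\rangle=C_\lambda\otimes(V_\lambda\otimes K')^{G^s}. \tag{4.6}$$

*Step 3.* View complexes as modules over the algebra $\mathsf A$ of maps between the free modules $R_s\otimes V_\lambda$. Let $e$ be the sum of the idempotents with $\operatorname{ht}\lambda\le h$, and put
$$\Gamma_hK=\mathsf Ae\otimes^{\mathbf L}_{e\mathsf Ae}eK.$$
The natural map $\Gamma_hK\to K$ is an isomorphism in heights $\le h$. It is an isomorphism in all heights if the resolution of $K$ has generators of height $\le h$. Hence $\Gamma_hV_\mu=\Gamma_h\nabla(\mu)=\nabla(\mu)$ whenever $\operatorname{ht}\mu=h$.

Define $K_0=K$ and $K_{h+1}=\operatorname{cone}(\Gamma_hK_h\to K_h)$, so that $K_h$ contains only heights $\ge h$. Filter $eK_h$ by level. This exhibits $\Gamma_hK_h$ as an iterated extension of complexes $\nabla(\mu)$ with $\operatorname{ht}\mu=h$. There is one for each copy of $V_\mu$ in the cohomology of $K_h$, shifted to the degree and level of that copy. The filtration is finite at each level, since $\Gamma_h$ does not lower levels.

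By (4.4), $\langle D(\lambda),K_h\rangle=\langle D(\lambda),K\rangle$ when $\operatorname{ht}\lambda=h$. By (4.6), the multiplicity space of $\nabla(\lambda^*)$, tensored with $C_\lambda$, is therefore $\langle D(\lambda),K\rangle$. Under the hypothesis, (P1) shows that each $\Gamma_hK_h$ lies in degrees $\ge0$. The part of $K$ of height $h$ is an extension of the corresponding parts of $\Gamma_0K_0,\dots,\Gamma_hK_h$. Both statements follow. ∎

## 5 Genus Zero Theories

### 5.1 The Free Trinion

For fixed $n$, the nodes $V_{i,n}$ and the mesons between them form a necklace with $k$ nodes. The $n$-th trinion is a necklace with $2k$ nodes, whose ring we call $R^{(n)}$. The F-terms equate the mesons of neighbouring trinions, so their Koszul complex is
$$R^{(1)}\otimes^{\mathbf L}_{R_k}R^{(2)}\otimes^{\mathbf L}_{R_k}\cdots\otimes^{\mathbf L}_{R_k}R^{(L)}.$$
Gluing the $n$-th trinion is the operation $\mathsf T_n$ that inserts the $k$ nodes $V_{i,n}$ and then deletes the $k$ nodes $V_{i,n-1}$.

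Taking $SL(N)$-invariants is the same as summing $GL(N)$-invariants over all twists. Regard $\mathcal K$ as a complex on the necklace $n=0$. For admissible $E$, Lemma 2 gives
$$\langle\Phi(E),\mathcal K\rangle=\bigoplus_{\chi_1,\dots,\chi_{L-1}\in\mathbb Z^k}\Phi\big(\mathsf T_L\det{}^{\chi_{L-1}}\,\mathsf T_{L-1}\cdots\det{}^{\chi_1}\,\mathsf T_1E\big). \tag{5.1}$$
By (4.2), $\mathsf T_n$ takes $S_\lambda$ to $S_{\mathsf T\lambda}$ with fugacity $\omega_n(\lambda)$, where
$$(\mathsf T\lambda)^{(i)}=\lambda^{(i+1)+}-\lambda^{(i)-},\qquad \omega_n(\lambda)=\prod_i a_{i,n}^{|\lambda^{(i)-}|}\,b_{i,n}^{|\lambda^{(i+1)+}|}. \tag{5.2}$$

The Weyl character formula gives $\operatorname{ch}\Phi(E)=\mathcal W[\operatorname{ch}E]$, with
$$\mathcal W[f]=\sum_{w\in\mathfrak S_N^k}w\Bigg(f\prod_i\prod_{A<A'}\frac1{\big(1-\frac{z_{i,A'}}{z_{i,A}}\big)\big(1-t_i\frac{z_{i,A}}{z_{i+1,A'}}\big)}\Bigg).$$
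Writing $x_{A,i}$ also for its character $t_iz_{i,A}/z_{i+1,A}$, we obtain the two wavefunctions
$$\Psi_\lambda=\frac{\operatorname{ch}D(\lambda)}{v_\lambda}=\frac1{v_\lambda}\,\mathcal W\Big[z^\lambda\prod_{A,i}\frac1{1-x_{A,i}}\Big], \tag{5.3}$$
$$\Theta_\mu=\operatorname{ch}\nabla(\mu)=\mathcal W\Big[z^\mu\sum_U\prod_{(A,i)\in U}\frac{x_{A,i}}{1-x_{A,i}}\Big]. \tag{5.4}$$
Here $U$ runs over the subsets of $\{1,\dots,N\}\times\mathbb Z_k$ that contain no row and no $\mu$-rectangle. Both wavefunctions are finite sums of rational functions.

### 5.2 Hilbert Series and Hall-Littlewood Index

**Theorem 6.** *Let $k\ge2$, $N\ge1$ and $L\ge1$.*

*(a) The complex $\mathcal K$ has cohomology only in degree zero. In particular $\mathrm{HL}=\mathrm{HS}$.*

*(b) The ring $\mathcal A$ is an integral domain of dimension $2kN^2+k(L-1)$.*

*(c) Write $\lambda\sim\lambda'$ if each $\lambda^{(i)}-\lambda'^{(i)}$ is a multiple of $(1,\dots,1)$. Then*
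$$\mathrm{HS}=\sum_{\lambda_0,\dots,\lambda_{L-1}}\Theta_{\lambda_0^*}(z_0)\ \prod_{n=1}^L\omega_n(\lambda_{n-1})\ \Psi_{\mathsf T\lambda_{L-1}}(z_L). \tag{5.5}$$
*The sum is over dominant weights of $GL(N)^k$ with $\lambda_n\sim\mathsf T\lambda_{n-1}$. The functions $\Theta$ and $\Psi$ are evaluated with $t_i=t_{i,0}$ and $t_i=t_{i,L}$ respectively.*

*Proof.* (a) By (P1), the right-hand side of (5.1) has no cohomology in negative degrees. Taking $E=S_\lambda$ and applying Proposition 5, the same holds for $\mathcal K$. But $\mathcal K$ lives in degrees $\le0$.

(b) Let $\Delta=\prod_i\det(\widetilde Q_{i,1}Q_{i,1})$. On triangular mesons $\Delta=\prod_{A,i}x_{A,i}$, which has weight zero. So $S_\lambda/\Delta S_\lambda$ is admissible for dominant $\lambda$, and
$$\big\langle D(\lambda),\operatorname{cone}(\mathcal K\xrightarrow{\Delta}\mathcal K)\big\rangle=\langle\Phi(S_\lambda/\Delta S_\lambda),\mathcal K\rangle$$
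lies in degrees $\ge0$ by (5.1). By Proposition 5 the cone has no cohomology in degree $-1$. Thus $\Delta$ is not a zero divisor, and $\mathcal A$ embeds in $\mathcal A[\Delta^{-1}]$.

Where $\Delta\neq0$, the fields of the first trinion are invertible. The F-terms then force all fields to be invertible, and they determine $\widetilde Q_{i,n}$ for $n\ge2$. This open part of $\mathcal F_H$ is isomorphic as a scheme to $GL(N)^{k(L+1)}$, with coordinates $\widetilde Q_{i,1}$ and $Q_{i,n}$. The gauge group acts freely on it. Hence $\mathcal A[\Delta^{-1}]$ is a domain of dimension
$$k(L+1)N^2-k(L-1)(N^2-1)=2kN^2+k(L-1).$$

(c) Substitute (5.1) and (5.2) into (4.5). The factor $v_\lambda$ is unchanged along the quiver, because $\sum_i\lambda^{(i)}$ is conserved up to twists and $\prod_it_{i,n}$ does not depend on $n$. ∎

Combining Theorems 1 and 6, the master space of a long quiver has components of excess dimension, but the Higgs branch has a single component, of the expected dimension.

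As a small check, take $N=k=2$ and $L=1$, with all flavour fugacities set to one. The weight $\lambda_0=0$ contributes $1+16\tau^2+\dots$ to (5.5). The weights with $\omega_1(\lambda_0)=\tau$ contribute $16\tau+O(\tau^3)$, and those with $\omega_1(\lambda_0)=\tau^2$ contribute $120\tau^2+\dots$. The total, $1+16\tau+136\tau^2+\dots$, is that of sixteen free fields.

## 6 Genus One Theories

### 6.1 The Index as a Trace

We write $(\xi;\xi)_p=\prod_{A=1}^p(1-\xi^A)$, with the convention $1/(\xi;\xi)_{-1}=0$.

**Theorem 7.** *For $SU(N)$ gauge groups and $k\ge2$, the index of the torus with $\ell$ punctures is*
$$\mathrm{HL}=\sum_{\lambda_n\sim\mathsf T\lambda_{n-1}}\ \prod_{n\in\mathbb Z_\ell}\omega_n(\lambda_{n-1}), \tag{6.1}$$
*summed over $\ell$-periodic sequences of dominant weights.*

*For $U(N)$ gauge groups and $k\ge1$, set $a_{i,n}=\tau_2$ and $b_{i,n}=\tau_3$. With $\xi=\tau_2^\ell$ and $\eta=\tau_3^{\operatorname{lcm}(k,\ell)}$,*
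$$\mathrm{HL}=\sum_{p=0}^N\left(\frac1{(\xi;\xi)_p^{\,k}}-\frac1{(\xi;\xi)_{p-1}^{\,k}}\right)\frac1{(\eta;\eta)_{N-p}^{\gcd(k,\ell)}}. \tag{6.2}$$

*Proof.* Using the $U(N)^k$ Haar measure, define
$$(\mathcal T_nf)(v)=Z_n(v)^{-1}\oint d\mu(u)\,I_n(u,v)f(u).$$
At each order in $\tau$ the kernel is a Laurent polynomial. The $U(N)$ index is therefore the trace of $\mathcal T_\ell\cdots\mathcal T_1$ in the basis of characters $s_\lambda=\operatorname{ch}V_\lambda$.

By Lemma 2, $\mathcal T_n$ takes $\Psi_\lambda/Z_{n-1}$ to $\omega_n(\lambda)\Psi_{\mathsf T\lambda}/Z_n$. By Steps 1 and 2 of Proposition 5, $\Psi_\lambda/Z$ equals $s_\lambda$ plus characters of lower height. Induction on the height gives
$$\mathcal T_ns_\lambda=\omega_n(\lambda)\,s_{\mathsf T\lambda}+(\text{lower heights}).$$
Terms of lower height do not contribute to the trace. So the $U(N)$ index is (6.1) with $\sim$ replaced by equality. Summing over twists gives (6.1) for $SU(N)$.

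It remains to list the $\ell$-periodic orbits of $\mathsf T$. The number $\sum_i|\lambda^{(i)+}|$ cannot increase under $\mathsf T$, so no cancellation occurs in (5.2) along such an orbit. The negative parts therefore stay at fixed $i$, while the positive parts move by one unit at each step.

The negative parts, read in reverse order, are $k$ partitions, and each of their boxes has weight $\xi$. The positive parts are invariant under $i\to i+\ell$. They amount to $\gcd(k,\ell)$ partitions, and each of their boxes has weight $\eta$. During one period every positive partition meets every negative one. Hence there is no cancellation exactly when the greatest length of a negative partition and the greatest length of a positive partition add up to at most $N$. Calling the former $p$ gives (6.2). ∎

### 6.2 Special Cases

For $N=1$ and $k=\ell$, formula (6.2) becomes
$$\mathrm{HL}=\frac1{(1-\tau_2^\ell)^\ell}+\frac1{(1-\tau_3^\ell)^\ell}-1,$$
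as conjectured in Section 6.2.2 of [9].

For $k=1$ the bracket in (6.2) equals $\xi^p/(\xi;\xi)_p$. Euler's identity then gives, in terms of the plethystic exponential,
$$\sum_{N\ge0}\nu^N\,\mathrm{HL}_N=\mathrm{PE}\Big[\nu\Big(\frac\xi{1-\xi}+\frac1{1-\eta}\Big)\Big]=\mathrm{PE}\big[\nu\,\mathrm{HL}_{N=1}\big].$$
This is the conjecture of Section 6.1.2 of [9]. For $\ell=1$ it is the constant term identity for $\mathfrak{gl}_N$ proved in [19].

Finally, take $SU(2)$ gauge groups with $k=\ell=2$ and $a_{i,n}=b_{i,n}=\tau$. The number $d=\sum_i(\lambda_1^{(i)}-\lambda_2^{(i)})$ is conserved, and the sectors of (6.1) contribute as follows.

| $d$ | contribution through $\tau^6$ |
|---|---|
| 0 | $1+8\tau^2+32\tau^4+88\tau^6$ |
| 1 | $4\tau^2+24\tau^4+76\tau^6$ |
| 2 | $12\tau^4+56\tau^6$ |
| 3 | $28\tau^6$ |

The sum is $1+12\tau^2+68\tau^4+248\tau^6+\dots$. This agrees with the expansion of the result $(1+6\tau^2+11\tau^4-12\tau^8-4\tau^{10})/(1-\tau^2)^6$ of [9].

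## 7 Outlook and Open Problems

We have determined the Hall-Littlewood index of all linear and toroidal quivers built from free trinions by $\Phi$-gluing. At genus zero we proved that it counts the functions on a reduced and irreducible Higgs branch, although the master space need not be a complete intersection.

Several questions remain. We have not shown that the threshold $L\ge8$ in Theorem 1 is optimal, nor that $\mathcal A$ is normal or Gorenstein. Our arguments do not cover the interacting trinions, for which [9] found that the index can differ from the Hilbert series. The wavefunctions (5.3) and (5.4) are a natural starting point for studying those theories at general $N$ and $k$.

## A Insertion and Deletion

We prove Lemma 2. The statements about twists are immediate.

**Weights.** Fix $A<A'$. Assign integers $H_j$, $j\in\mathbb Z$, to the edges so that $H_j-H_{j-1}=\mu^{(j)}_A-\mu^{(j)}_{A'}$. Admissibility says that $H_{j_1}-H_{j_0}\ge-1$ whenever $j_0<j_1$, and dominance says the same with the bound $0$.

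Insertion repeats a value of $H$. Deletion replaces $H_{j-1},H_j$ by a single value lying between them, because $y\mapsto\max(y,0)$ and $y\mapsto\min(y,0)$ are both nondecreasing. So both conditions are preserved. So is $\sum_j\mu^{(j)}$, and hence the height.

**Deletion.** Let $M$ enter the node and $M'$ leave it. Since $(\mathbf R\mathrm{Ind}_B^G-)^G=\mathbf R\Gamma(B,-)$, there is a natural map $\Phi(\delta E)\to\delta\Phi(E)$. After resolving $E$, it is enough to prove
$$\mathbf R\Gamma\big(B,\mathbb C[\mathfrak b\times\mathfrak b]\otimes\kappa\big)=\mathbb C[M'M]\cdot\prod_AM_{AA}^{\kappa_A^+}\,(M'_{AA})^{\kappa_A^-} \tag{A.1}$$
whenever $\kappa_A-\kappa_{A'}\ge-1$ for all $A<A'$.

We use induction on $N$. The hypothesis implies that $\kappa_1\ge0$ or $\kappa_N\le0$. Reflection in the antidiagonal exchanges $M$ with $M'$ and exchanges these two cases, so assume $\kappa_1\ge0$.

Let $B_1=\mathbb C^*\ltimes U_1$ be the normal subgroup of $B$ whose elements agree with the identity outside the first column. Its cohomology is computed by the $\mathbb C^*$-invariant part of $\Lambda\mathfrak u_1^*\otimes\mathbb C[\mathfrak b\times\mathfrak b]\otimes\kappa$. The only generator of negative charge is $M_{11}$. Since $\kappa_1\ge0$, the invariant part does not change when $M_{11}$ is inverted.

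Where $M_{11}\ne0$, the group $B_1$ acts simply transitively on the first column of $M$. The cohomology is therefore in degree zero, and equals $M_{11}^{\kappa_1}$ times the functions on the slice $M=\operatorname{diag}(1,\bar M)$. On this slice the first column of $M'$ is the first column of $M'M$, and it is invariant under $B/B_1$. The lower blocks of $M$ and $M'$ pose the same problem in size $N-1$. This proves (A.1).

**Insertion.** Let $Y\subset\mathrm{Mat}_N^2$ be defined by the $N(N-1)/2$ equations $M'M\in\mathfrak b$. We will show that
$$\mathbb C[\mathrm{Mat}_N^2]\otimes^{\mathbf L}_{\mathbb C[\mathrm{Mat}_N]}\mathbb C[\mathfrak b]=\mathbb C[Y]=\mathbf R\mathrm{Ind}_B^G\,\mathbb C[\mathfrak b\times\mathfrak b]. \tag{A.2}$$
These identifications are $\mathbb C[\mathfrak b]$-linear and equivariant at the neighbouring nodes. Tensoring with $E$ and inducing at the old nodes then gives $\iota\Phi(E)=\Phi(\iota E)$.

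Let $\mathsf F_p$ be the span of the last $p$ basis vectors. For fixed $M$, the equations are linear in $M'$ and have rank $\sum_{p<N}\dim M\mathsf F_p$. Read the columns of $M$ from right to left. Suppose that exactly $r$ of them, in positions $p_1<\dots<p_r$, depend on the preceding ones. This imposes $\sum_c(N-p_c+c)$ conditions on $M$ and lowers the rank by $\sum_c(N-p_c)$. The corresponding stratum of $Y$ is therefore irreducible, of codimension
$$\tfrac12N(N-1)+\tfrac12r(r+1)$$
in $\mathrm{Mat}_N^2$. Hence $Y$ is an irreducible complete intersection, which gives the first equality in (A.2).

Every stratum contains points with $M'$ invertible, because $\dim M\mathsf F_p\le p$. So the locus where both matrices are singular has codimension at least two in $Y$. Outside this locus $Y$ is smooth, and by Serre's criterion $Y$ is normal.

The map $f:\widetilde Y=G\times_B(\mathfrak b\times\mathfrak b)\to Y$ is proper, and it is an isomorphism where $M$ is invertible. Inside $G/B\times\mathrm{Mat}_N^2$, the smooth variety $\widetilde Y$ is cut out by $M\mathsf F_p\subset\mathsf F'_p$ and $M'\mathsf F'_p\subset\mathsf F_p$, where $\mathsf F'$ is the varying flag. Its normal bundle has determinant
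$$\bigotimes_{p<N}\det(\mathbb C^N/\mathsf F'_p)\otimes\det(\mathsf F'_p)^*,$$
which is the anticanonical bundle of $G/B$. So the canonical bundle of $\widetilde Y$ is trivial.

The Grauert-Riemenschneider theorem [20] states that the canonical bundle of a smooth variety has no higher direct images under a proper birational map. Together with normality, it gives $\mathbf Rf_*\mathcal O_{\widetilde Y}=\mathcal O_Y$. This is the second equality in (A.2). ∎

## B Combinatorics of Dominant Weights

Up to twists, a dominant weight $\mu$ is a configuration of particles. There are $\mu^{(j)}_p-\mu^{(j)}_{p+1}$ particles of type $p$ at node $j$, for $1\le p<N$.

### B.1 Generating All Dominant Weights

List the particles at a node in order of increasing type. By (4.2), a suitable twist followed by deletion sends any chosen initial segment of this list backwards and the rest forwards. With the help of inserted empty nodes, we can therefore do three things:

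1. spread the particles of a node over separate nodes;
2. merge two neighbouring nodes;
3. move a particle forwards past a neighbour whose type is not larger than its own.

Moves of the third kind reach every cyclic ordering, by induction on the number of particles. Indeed, a particle of the largest type can be moved to any position. It can be kept out of the way while the others are reordered, and then put in place.

Starting from $\nu=\sum_j\lambda^{(j)}$ on a single node, we spread the particles, reorder them, merge them as required, insert empty nodes and twist. The result is $\lambda$.

### B.2 Proof of Lemma 4

The monomial of a row has weight zero, and that of a $\mu$-rectangle keeps $\mu$ dominant. So these monomials lie in $J_\mu$.

Conversely, let $x^m\ne1$ keep $\mu$ dominant. Put $m_{0,j}=m_{N+1,j}=0$ and $c_{p,j}=m_{p,j}-m_{p+1,j}$. For $1\le p<N$, dominance gives $c_{p,j-1}\le c_{p,j}$ unless $\mu$ has a particle of type $p$ at node $j$.

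Choose an edge $j$ and $p<q$ with $c_{p,j}<0<c_{q,j}$, such that $q-p$ is minimal among all such choices. On any edge $j'$ with $c_{p,j'}<0$, minimality gives $c_{p',j'}\le0$ for $p<p'<q$. Hence $m_{A,j'}>0$ for $p<A\le q$. The same conclusion holds on any edge with $c_{q,j'}>0$.

Going backwards from $j$, the inequality $c_p<0$ persists until we reach a node $j_0\le j$ carrying a particle of type $p$. We take $j_0=j$ if $p=0$. Going forwards, $c_q>0$ persists until we reach a node $j_1>j$ carrying a particle of type $q$. We take $j_1=j+1$ if $q=N$. If both nodes exist and $j_1-j_0<s$, the support of $m$ contains a $\mu$-rectangle. Otherwise it contains a row. This proves the first statement.

For the second, we use the Taylor resolution of a monomial ideal [21]. Its generators are the least common multiples of subsets of the given generators. Here these are the squarefree monomials $x^U$, where $U$ is a union of rows and $\mu$-rectangles. For the weight $\mu+\operatorname{wt}(x^U)$, the sum in (4.3) equals
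$$d+\mathbf 1_U(A,j_1)-\mathbf 1_U(A,j_0)-\mathbf 1_U(A',j_1)+\mathbf 1_U(A',j_0),$$
where $d\ge0$ is its value for $\mu$.

Suppose this is less than $-1$. Then $d=0$ and $(A,j_0)\in U$, while neither $(A,j_1)$ nor $(A',j_0)$ lies in $U$. Some row or $\mu$-rectangle inside $U$ contains $(A,j_0)$. For that generator alone the same sum is negative, although the generator keeps $\mu$ dominant. This contradiction shows that all weights in the resolution are admissible. ∎

## References

[1] D. Gaiotto, *N=2 dualities*, arXiv:0904.2715.

[2] A. Gadde, L. Rastelli, S. S. Razamat and W. Yan, *Gauge theories and Macdonald polynomials*, arXiv:1110.3740.

[3] M. J. Kang, C. Lawrie, K.-H. Lee, M. Sacchi and J. Song, *Higgs, Coulomb, and Hall-Littlewood*, arXiv:2207.05764.

[4] D. Gaiotto and S. S. Razamat, *N=1 theories of class $\mathcal S_k$*, arXiv:1503.05159.

[5] K. Maruyoshi and J. Yagi, *Surface defects as transfer matrices*, arXiv:1606.01041.

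[6] Y. Ito and Y. Yoshida, *Superconformal index with surface defects for class $\mathcal S_k$*, arXiv:1606.01653.

[7] S. S. Razamat and E. Sabag, *A freely generated ring for N=1 models in class $\mathcal S_k$*, arXiv:1804.00680.

[8] F. Mantegazza, E. Pomoni and T. Skrzypek, *Conformal manifolds of N=1 orbifold theories, Part I*, arXiv:2611.25021.

[9] T. Bourton, A. Pini and E. Pomoni, *The Coulomb and Higgs branches of N=1 theories of class $\mathcal S_k$*, arXiv:2011.01587.

[10] R. K. Brylinski, *Limits of weight spaces, Lusztig's q-analogs, and fiberings of adjoint orbits*, J. Amer. Math. Soc. **2** (1989) 517.

[11] M. Finkelberg and A. Ionov, *Kostka-Shoji polynomials and Lusztig's convolution diagram*, arXiv:1605.05806.

[12] T. Shoji, *Kostka functions associated to complex reflection groups and a conjecture of Finkelberg-Ionov*, arXiv:1702.02711.

[13] D. Orr and M. Shimozono, *Quiver Hall-Littlewood functions and Kostka-Shoji polynomials*, arXiv:1704.05178.

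[14] W. van der Kallen, *Longest weight vectors and excellent filtrations*, Math. Z. **201** (1989) 19.

[15] E. Feigin, A. Khoroshkin, I. Makedonskyi and D. Orr, *Peter-Weyl theorem for Iwahori groups and highest weight categories*, arXiv:2307.02124.

[16] H. Kraft and C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. **53** (1979) 227.

[17] R. Bott, *Homogeneous vector bundles*, Ann. of Math. **66** (1957) 203.

[18] B. Kostant, *Lie algebra cohomology and the generalized Borel-Weil theorem*, Ann. of Math. **74** (1961) 329.

[19] Y. Berest, G. Felder, S. Patotski, A. C. Ramadoss and T. Willwacher, *Representation homology, Lie algebra cohomology and derived Harish-Chandra homomorphism*, arXiv:1410.0043.

[20] H. Grauert and O. Riemenschneider, *Verschwindungssätze für analytische Kohomologiegruppen auf komplexen Räumen*, Invent. Math. **11** (1970) 263.

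[21] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer (2005).
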